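\documentclass[10pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\one}{\mathbf 1}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\e}{\varepsilon}

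\begin{document}

\title{Time-Inconsistent Stochastic Linear-Quadratic Problems\\ with Random Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper settles the existence and uniqueness of linear closed-loop equilibria for stochastic linear-quadratic problems with random coefficients and general discounting. The state is multi-dimensional, the control enters the diffusion, and neither the horizon nor the data need be small. The cost is assumed to be uniformly convex in the control, with weights that are H\"older continuous of order $\gamma>\frac12$ in the initial time. Two settings are treated: (i) a quadratic game in a Hilbert space, which covers general causal linear systems; (ii) It\^o equations with random coefficients, for which the equilibrium is a state feedback, given by the unique solution of a matrix-valued quadratic backward stochastic Volterra equation of Riccati type. The equilibria of the games with finitely many players converge with the order $\gamma-\frac12$ in the mesh. An example shows that this order is optimal for $\gamma<1$, and that there may be no equilibrium for $\gamma=\frac12$.
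\end{abstract}

\noindent{\bf AMS 2020 subject classifications.} 93E20, 49N10, 60H20, 91A15.

\section{Introduction}

Fix $T>0$ and an $\ell$-dimensional Brownian motion $W=(W_1,\dots,W_\ell)$ on a complete probability space $(\Omega,\cF,\bP)$. Its augmented filtration is $\mathbb F=\{\cF_t\}_{t\ges0}$, and $\E_t=\E[\,\cdot\,|\,\cF_t]$. We study the controlled linear equation
\begin{equation}\label{state}
dX(s)=(AX+Bu)(s)\,ds+\sum_{i=1}^\ell(C_iX+D_iu)(s)\,dW_i(s),\quad s\in[t,T],\qquad X(t)=\xi,
\end{equation}
with $X$ valued in $\R^n$ and $u$ valued in $\R^m$, together with the cost
\begin{equation}\label{cost}
J(t,\xi;u)=\E_t\Big[\langle G(t)X(T),X(T)\rangle+\int_t^T\Big\langle N(t,s)\binom{X(s)}{u(s)},\binom{X(s)}{u(s)}\Big\rangle ds\Big],\qquad
N=\begin{pmatrix}Q&S^\top\\ S&R\end{pmatrix}.
\end{equation}
The {\it coefficients} $A,B,C_i,D_i$ and the {\it weights} $G,N$ are random. The weights also depend on the initial time $t$, as they do under non-exponential discounting. This linear-quadratic (LQ, for short) problem is therefore {\it time-inconsistent}: a control that is optimal at time $t$ need not be optimal later. One regards the controller at each time as a separate player and looks for a {\it closed-loop equilibrium}, that is, a feedback $u=\Theta X$ from which no player can profitably deviate on a short interval.

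Such a feedback is described by the following {\it equilibrium Riccati equation}, posed for $0\les t\les s\les T$:
\begin{align}
P(t,s)&=G(t)+\int_s^T\big[\cQ(t,r)+\Theta(r)^\top\cS(t,r)+\cS(t,r)^\top\Theta(r)+\Theta(r)^\top\cR(t,r)\Theta(r)\big]dr\label{ERE1}\\
&\qquad\qquad-\sum_{i=1}^\ell\int_s^T\Lambda_i(t,r)\,dW_i(r),\notag\\
\Theta(s)&=-\cR(s,s)^{-1}\cS(s,s),\label{ERE2}
\end{align}
where
\begin{equation}\label{QSR}
\begin{aligned}
\cQ&=Q+PA+A^\top P+\sum_i\big(C_i^\top PC_i+\Lambda_iC_i+C_i^\top\Lambda_i\big),\\
\cS&=S+B^\top P+\sum_iD_i^\top(PC_i+\Lambda_i),\qquad \cR=R+\sum_iD_i^\top PD_i.
\end{aligned}
\end{equation}
For deterministic data, $\Lambda=0$. For random data, \eqref{ERE1}--\eqref{ERE2} is a matrix-valued backward stochastic Volterra integral equation (BSVIE, for short) of extended type. Its generator is quadratic in the pair $(\Lambda(t,r),\Lambda(r,r))$, and the entries are coupled at the quadratic order.

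If the weights do not depend on $t$, the equation becomes the stochastic Riccati equation of Bismut \cite{Bismut}. Its solvability with a controlled diffusion was a long-standing question (see Peng \cite{Peng}). Tang \cite{Tang} answered it for definite weights, and Sun--Xiong--Yong \cite{SXY} for uniformly convex costs.

The game approach to time-inconsistency goes back to Strotz \cite{Strotz} and Pollak \cite{Pollak}. For Markovian problems in continuous time, see Ekeland--Lazrak \cite{EL}, Yong \cite{Yong12} and Bj\"ork--Khapko--Murgoci \cite{BKM}, and for recent solvability results see Lei--Pun \cite{LP} and Wang--Yu--Zhang--Zhou \cite{WYZZ}. Closed-loop equilibria of LQ problems were constructed by Yong \cite{Yong12,Yong17}, Dou--L\"u \cite{DL} and Ma--Wang \cite{MW}, always for deterministic coefficients. Hu--Jin--Zhou \cite{HJZ12,HJZ17} allow random coefficients, but use the different notion of open-loop equilibrium. They solve the scalar case with deterministic coefficients and a mean-variance model. Non-Markovian problems and BSVIEs containing diagonal values were studied by Wang--Yong \cite{WY} and Hern\'andez--Possama\"\i\ \cite{HP21,HP23}, whose well-posedness results need Lipschitz generators, and by Hern\'andez \cite{Her}, who treats quadratic generators with small data. None of these results applies to \eqref{ERE1}--\eqref{ERE2} with general random data. As far as we know, this time-inconsistent version of Bismut's problem has remained open.

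Our energy estimate has a parallel in an idea that Fan--Wang--Yong \cite{FWY} used for multi-dimensional BSVIEs, building on Fan--Hu--Tang \cite{FHT}. A {\it strictly quadratic} term has a sign and therefore bounds a quadratic energy. This energy then absorbs any coupling of {\it sub-quadratic} order, however large the data are. The hypotheses of \cite{FWY} fail for \eqref{ERE1} entry by entry, but a similar structure appears in the family of players. On the diagonal $t=r$, the generator equals $\cQ-\Theta^\top\cR\Theta$, which is strictly quadratic in the feedback. The energy behind this term is the 2-variation of the path
\[
t\longmapsto\text{the outcome of switching to the equilibrium at time }t.
\]
The players are coupled through the change of the weights, which has finite variation of the sub-quadratic order $1/\gamma<2$. We absorb this coupling by L.~C.~Young's estimate for Riemann sums. The results are the following.

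\medskip
(i) For a uniformly convex quadratic game in a Hilbert space, with costs that are $\gamma$-H\"older in time and $\gamma>\frac12$, there is exactly one linear equilibrium (Theorem \ref{thm:abstract}). No state equation is involved, so the theorem applies to systems with jumps, with memory, or in infinite dimensions.

\medskip
(ii) Problem \eqref{state}--\eqref{cost} has exactly one closed-loop equilibrium, and \eqref{ERE1}--\eqref{ERE2} has exactly one solution (Theorem \ref{thm:main}). The weights may be indefinite, and need be neither monotone nor differentiable in $t$. The equilibrium is the limit of the equilibria of the multi-person games of \cite{Pollak,Yong12}, with the order $\gamma-\frac12$. The proof does not use the solvability of the time-consistent Riccati equation.

\medskip
(iii) Both exponents are sharp. For $\gamma=\frac12$ an equilibrium may fail to exist, and for $\gamma\in(\frac12,1)$ the order of convergence cannot be improved (Theorem \ref{thm:negative}).

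\medskip
Hedging gives a typical application. Let $X$ be the wealth of a portfolio $u$ in an incomplete market whose interest rate, returns and volatilities are bounded adapted processes. A manager tracks a bounded adapted liability $\eta(\cdot)$ with the cost
\[
\E_t\Big[\lambda(T-t)|X(T)-\eta(T)|^2+\int_t^T\mu(s-t)\big(|X(s)-\eta(s)|^2+|u(s)|^2\big)ds\Big],
\]
where $\lambda,\mu$ are positive Lipschitz discount functions, for instance hyperbolic ones. After a constant coordinate is appended to the state, this is of the form \eqref{state}--\eqref{cost}. By (ii), the manager has a unique equilibrium hedge that is affine in wealth, with no Markov assumption on the market.

Section 2 contains the hypotheses, the definition of equilibrium and two lemmas. The Hilbert space game is solved in Section 3, and the problem with random coefficients in Section 4. Section 5 gives the negative results, and Section 6 comments on the scope of the theorems.

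\section{Preliminaries}

\subsection{Spaces and notation}

Let $L^2_{\cF_t}$ be the space of square integrable $\cF_t$-measurable random vectors, and let $\cU[t,T]$ be the space of progressively measurable $\R^m$-valued processes with $\E\int_t^T|u|^2ds<\infty$. We write $\mathbb S^\infty$ for the space of bounded continuous adapted processes, and $\BMO$ for the Banach space of progressively measurable processes $Z$ with
\[
\|Z\|_{\BMO}^2=\sup_\tau\Big\|\E_\tau\int_\tau^T|Z(s)|^2ds\Big\|_\infty<\infty,
\]
where $\tau$ runs over the stopping times (see \cite{Kaz}). Range spaces are omitted. For a continuous adapted process $X$,
\begin{equation}\label{carleson}
\E_t\int_t^T|Z(s)|^2|X(s)|^2ds\les\|Z\|_{\BMO}^2\,\E_t\sup_{t\les s\les T}|X(s)|^2 .
\end{equation}
This standard inequality follows by replacing $|X|^2$ with its running maximum, integrating by parts, and taking optional projections.

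A {\it partition} is a set $\Pi=\{0=t_0<t_1<\dots<t_{k_*}=T\}$, and $\|\Pi\|$ is its mesh. The dyadic partition of mesh $2^{-j}T$ is $\Pi_j$, and $\pi_j(s)$ is the largest point of $\Pi_j$ not exceeding $s$. The letter $K$ denotes a constant whose value may change between occurrences.

\subsection{Closed-loop equilibria}

We make the following hypotheses.

\medskip
{\bf(H2.1)} The processes $A,B,C_i,D_i$ are progressively measurable. For each $t$, $G(t)$ is a symmetric $\cF_T$-measurable matrix and $N(t,\cdot)$ is a symmetric progressively measurable process on $[t,T]$. All of them are bounded by a constant $L$, and for some $\gamma\in(0,1]$,
\[
|G(t)-G(t')|+|N(t,s)-N(t',s)|\les L|t-t'|^\gamma,\qquad 0\les t,t'\les s\les T.
\]

{\bf(H2.2)} There is $\delta>0$ such that $\E J(t,0;u)\ges\delta\,\E\int_t^T|u|^2ds$ for all $t\in[0,T)$ and $u\in\cU[t,T]$.

\medskip
Hypothesis (H2.2) is the uniform convexity condition of \cite{SXY}, imposed on each player. It holds in the {\it definite case} $G\ges0$, $N\ges\operatorname{diag}(0,\delta I)$. Under (H2.1), the solution of \eqref{state} satisfies
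\begin{equation}\label{standard}
\E_t\sup_{t\les s\les T}|X(s)|^2\les K\Big(|\xi|^2+\E_t\int_t^T|u|^2ds\Big).
\end{equation}

If $\Theta$ is progressively measurable and $\int_0^T|\Theta|^2ds<\infty$ a.s., then \eqref{state} with $u=\Theta X+v$ has a unique strong solution for each $v\in\cU[t,T]$, and the fundamental matrix of the homogeneous equation is invertible. We call $\Theta$ {\it admissible} if $\Theta\in\BMO$ and there is a constant $\kappa$ such that, for $v=0$,
\begin{equation}\label{adm}
\E\int_t^T|\Theta X|^2ds\les\kappa\,\E|\xi|^2,\qquad t\in[0,T),\ \xi\in L^2_{\cF_t}.
\end{equation}
Every $\Theta$ with $\int_0^T|\Theta|^2ds$ bounded is admissible. That smaller class is too narrow even for time-consistent problems with random coefficients \cite{LWZ}.

\begin{definition}\label{def:eq}
An admissible $\Theta$ is a {\it closed-loop equilibrium} if, for all $t\in[0,T)$, all $\xi,v\in L^2_{\cF_t}$ and every sequence $\e\downarrow0$,
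\[
\liminf\frac{J(t,\xi;u^\e)-J(t,\xi;u^0)}{\e}\ges0\quad\text{a.s.},
\]
where $u^\e=\Theta X^\e+v\one_{[t,t+\e)}$ and $X^\e$ is the corresponding state.
\end{definition}

Lemma \ref{lem:lyap} below shows that $u^\e\in\cU[t,T]$.

\subsection{Two lemmas}

In this subsection $\gamma\in(\frac12,1]$. The first lemma is Young's point-removal argument \cite{Young}, with room left for a logarithmic loss.

\begin{lemma}\label{lem:young}
Let $\bT=\{\alpha=r_0<\dots<r_q=\beta\}$, let $z_r$ $(r\in\bT)$ be vectors in a normed space, and let $\Xi(r,s)$ $(r<s$ in $\bT)$ be real numbers. Suppose that
\begin{gather*}
|\Xi(p,s)-\Xi(p,r)-\Xi(r,s)|\les M(r-p)^\gamma\|z_s-z_r\|\quad\text{for all }p<r<s\text{ in }\bT,\\
\sum_{i=1}^\nu\|z_{s_i}-z_{s_{i-1}}\|^2\les V^2(1+\log\nu)^2\quad\text{for all }s_0<\dots<s_\nu\text{ in }\bT .
\end{gather*}
Then, with a constant $c_\gamma$ depending only on $\gamma$,
\[
\Big|\Xi(\alpha,\beta)-\sum_{k=0}^{q-1}\Xi(r_k,r_{k+1})\Big|\les c_\gamma MV(\beta-\alpha)^\gamma .
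\]
\end{lemma}

\begin{proof}
We may assume $V>0$. Take $\alpha=s_0<\dots<s_\nu=\beta$ in $\bT$ with $\nu\ges2$. The $\nu-1$ numbers
\[
\frac{s_i-s_{i-1}}{\beta-\alpha}+\frac{\|z_{s_{i+1}}-z_{s_i}\|^2}{V^2(1+\log\nu)^2},\qquad1\les i\les\nu-1,
\]
add up to at most $2$, so one of them is at most $2/(\nu-1)$. Removing the corresponding point $s_i$ changes $\sum_k\Xi(s_k,s_{k+1})$ by at most
\[
MV(\beta-\alpha)^\gamma(1+\log\nu)\Big(\frac2{\nu-1}\Big)^{\gamma+\frac12}.
\]
Start from $\bT$ and remove the interior points one at a time. The errors are summable in $\nu$, since $\gamma+\frac12>1$.
\end{proof}

The second lemma gives a meaning to $\Lambda(s,s)$.

\begin{lemma}\label{lem:diag}
Suppose that $Z(t,\cdot)\in\BMO$ and $\|Z(t,\cdot)-Z(t',\cdot)\|_{\BMO}\les M|t-t'|^\gamma$ for $t,t'\in[0,T]$. Then $Z_j(s)=Z(\pi_j(s),s)$ converges in $\BMO$. The limit $\widehat Z(s)$, also written $Z(s,s)$, satisfies
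\begin{equation}\label{diag}
\big\|(\widehat Z-Z(t,\cdot))\one_{[t,t+\e)}\big\|_{\BMO}\les KM\e^\gamma,\qquad0\les t<t+\e\les T.
\end{equation}
\end{lemma}

\begin{proof}
The squared $\BMO$ norm is subadditive over disjoint time intervals. If $2^{-j}T\les\e$, then $[t,t+\e)$ meets at most $4\e2^j/T$ intervals of $\Pi_{j+1}$. Hence
\[
\|(Z_{j+1}-Z_j)\one_{[t,t+\e)}\|_{\BMO}\les KM\e^{\frac12}2^{-j(\gamma-\frac12)}.
\]
For $t=0$ and $\e=T$, this gives the convergence. In general, let $j_0$ be the least $j\ges0$ with $2^{-j}T\les\e$. The sum of the above bounds over $j\ges j_0$ is at most $KM\e^\gamma$. Moreover, $[t,t+\e)$ meets at most three intervals of $\Pi_{j_0}$, and $|\pi_{j_0}(s)-t|\les\e$ on it. So $\|(Z_{j_0}-Z(t,\cdot))\one_{[t,t+\e)}\|_{\BMO}\les\sqrt3M\e^\gamma$.
\end{proof}

\section{Quadratic Games in a Hilbert Space}

Let $\cH$ be a real Hilbert space, and let $\cH_t$, $t\in[0,T]$, be a decreasing family of closed subspaces with $\cH_T=\{0\}$. An element of $\cH$ is called a {\it play}. Two plays have the same history at time $t$ if their difference lies in $\cH_t$. In Section 4, a play will be an initial state together with a control. The cost of the play $x$ to player $t$ is $a_t(x,x)$, where $a_t$ is a symmetric bilinear form on $\cH$.

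\medskip
{\bf(H3.1)} There are $L\ges\delta>0$ and $\gamma\in(\frac12,1]$ such that, for $s,t\in[0,T]$, $x,y\in\cH$ and $d\in\cH_t$,
\[
|a_t(x,y)|\les L\|x\|\|y\|,\qquad|(a_t-a_s)(x,y)|\les L|t-s|^\gamma\|x\|\|y\|,\qquad a_t(d,d)\ges\delta\|d\|^2 .
\]

All the constants of this section depend only on $L,\delta,\gamma$ and an upper bound for $T$.

A {\it strategy} is a family of bounded linear operators $\Psi_t$ on $\cH$ with
\begin{equation}\label{strategy}
\ker\Psi_t=\cH_t,\qquad\Psi_s\Psi_t=\Psi_{s\wedge t},\qquad s,t\in[0,T].
\end{equation}
Equivalently, the $\Psi_t$ are projections with kernels $\cH_t$ and increasing ranges. In particular, $\Psi_T=I$. The play $\Psi_tx$ has the history of $x$ at time $t$ and follows the strategy from then on.

For $s<t$, put $\Psi_{s,t}=\Psi_t-\Psi_s$. This is a projection onto $\cH_s\cap\ran\Psi_t$. Its range consists of the deviations made on $[s,t)$, each followed by the reaction of the later players. Define
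\begin{align*}
g(s,t)&=\sup\big\{a_s(x,x)-a_s(x+d,x+d):\ x\in\ran\Psi_s,\ \|x\|\les1,\ d\in\ran\Psi_{s,t}\big\},\\
e(s,t)&=\sup\big\{|a_s(x,d)|:\ x\in\ran\Psi_s,\ d\in\ran\Psi_{s,t},\ \|x\|\les1,\ \|d\|\les1\big\}.
\end{align*}
Thus $g(s,t)$ is the most that player $s$ can gain by taking over on $[s,t)$. Optimizing over the length of $d$ gives
\begin{equation}\label{gain}
e(s,t)^2/L\les g(s,t)\les e(s,t)^2/\delta .
\end{equation}
For a partition $\Pi$, set $\eta(\Psi,\Pi)=\big(\sum_ke(t_k,t_{k+1})^2\big)^{1/2}$.

\begin{definition}
A strategy $\Psi$ is an {\it equilibrium} if $\sup_tg(t,t+\e)=o(\e)$ as $\e\downarrow0$.
\end{definition}

\subsection{The energy estimate}

The next proposition is the counterpart of the a priori estimate in \cite[Proposition 3.1]{FWY}. Given times $s_0<\dots<s_\nu$, $\nu\ges0$, we write
\begin{equation}\label{F}
F_0=\Psi_{s_0},\qquad F_i=\Psi_{s_{i-1},s_i}\quad(1\les i\les\nu),\qquad F_{\nu+1}=I-\Psi_{s_\nu}.
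\end{equation}
These projections add up to $I$, and $F_iF_j=0$ for $i\ne j$.

\begin{proposition}\label{prop:energy}
Under {\rm(H3.1)} there are $h_0,\eta_0,K>0$ with the following property. If $\|\Pi\|\les h_0$ and $\eta(\Psi,\Pi)\les\eta_0$, then for all $s_0<\dots<s_\nu$ in $\Pi$,
\begin{equation}\label{square}
K^{-1}\|x\|^2\les\sum_{i=0}^{\nu+1}\|F_ix\|^2\les K\|x\|^2,\qquad x\in\cH,
\end{equation}
and for all $s<t$ in $\Pi$,
\begin{equation}\label{defect}
e(s,t)\les K\big((t-s)^\gamma+\eta(\Psi,\Pi)\big).
\end{equation}
\end{proposition}

\begin{proof}
Choose $h,\eta_0>0$ so that
\[
\theta:=4c_\gamma Lh^\gamma+2\eta_0\les\frac{\delta^3}{50L^2},
\]
and let $h_0=h/2$. Fix $x$ and put $z_t=\Psi_tx$. For $s<t$ in $\Pi$, let
\[
V(s,t)^2=\max\sum_j\|z_{r_{j+1}}-z_{r_j}\|^2,\qquad\eta(s,t)^2=\sum_{s\les t_k<t}e(t_k,t_{k+1})^2,
\]
where the maximum is over the chains $s=r_0<\dots<r_q=t$ in $\Pi$. The function $V^2$ is finite and superadditive, and $\eta^2$ is additive.

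\medskip
{\bf Step 1}. {\it Approximate orthogonality}. Let $y\in\ran\Psi_s$ and $\Xi(p,r)=a_p(y,z_r-z_p)$. For $p<r<r'$,
\[
\Xi(p,r')-\Xi(p,r)-\Xi(r,r')=(a_p-a_r)(y,z_{r'}-z_r).
\]
If $t_k\ges s$, then $y\in\ran\Psi_{t_k}$, so $|\Xi(t_k,t_{k+1})|\les e(t_k,t_{k+1})\|y\|\|z_{t_{k+1}}-z_{t_k}\|$. Lemma \ref{lem:young} on $\Pi\cap[s,t]$ and the Cauchy--Schwarz inequality yield
\begin{equation}\label{orth}
|a_s(y,z_t-z_s)|\les\big(c_\gamma L(t-s)^\gamma+\eta(s,t)\big)\|y\|\,V(s,t).
\end{equation}

{\bf Step 2}. {\it Absorption}. Take $\alpha<\beta$ in $\Pi$ with $\beta-\alpha\les h$. Put $V=V(\alpha,\beta)$ and $\mu=\max_{r\in\Pi\cap[\alpha,\beta]}\|z_r\|$, so that $\mu\les\|z_\beta\|+V$. Consider a chain $\alpha=r_0<\dots<r_q=\beta$ in $\Pi$, with increments $d_j=z_{r_{j+1}}-z_{r_j}\in\cH_{r_j}$. This time let $\Xi(p,r)=a_p(z_r,z_r)-a_p(z_p,z_p)$. Then
\begin{gather*}
\Xi(p,r')-\Xi(p,r)-\Xi(r,r')=(a_p-a_r)(z_{r'}+z_r,z_{r'}-z_r),\\
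\Xi(r_j,r_{j+1})=a_{r_j}(d_j,d_j)+2a_{r_j}(z_{r_j},d_j).
\end{gather*}
Since $\sum_j(r_{j+1}-r_j)^{2\gamma}\les h^{2\gamma}$, estimate \eqref{orth} gives $\sum_j|a_{r_j}(z_{r_j},d_j)|\les(c_\gamma Lh^\gamma+\eta_0)\mu V$. Lemma \ref{lem:young}, applied on the chain with $M=2L\mu$, now shows that
\begin{equation}\label{key}
\Big|\sum_ja_{r_j}(d_j,d_j)-\Xi(\alpha,\beta)\Big|\les\theta\mu V .
\end{equation}
The sum in \eqref{key} is the strictly quadratic term: it is at least $\delta\sum_j\|d_j\|^2$. With $d=z_\beta-z_\alpha\in\cH_\alpha$, we also have
\[
\Xi(\alpha,\beta)=2a_\alpha(z_\beta,d)-a_\alpha(d,d)\les2L\|z_\beta\|V .
\]
Maximizing over the chains, we obtain $\delta V^2\les2L\|z_\beta\|V+\theta(\|z_\beta\|+V)V$. As $\theta\les\delta/2$, the term $\theta V^2$ can be absorbed, and
\begin{equation}\label{upper}
V(\alpha,\beta)\les\frac{5L}\delta\|z_\beta\| .
\end{equation}

Suppose in addition that $z_\alpha=0$. Then $\mu\les V$ and $\Xi(\alpha,\beta)\ges\delta\|z_\beta\|^2$. By \eqref{upper} and the choice of $\theta$, we have $\theta\mu V\les\frac\delta2\|z_\beta\|^2$. So \eqref{key} gives, for every chain,
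\begin{equation}\label{lower}
\|z_\beta\|^2\les\frac{2L}\delta\sum_j\|d_j\|^2 .
\end{equation}

{\bf Step 3}. {\it The whole interval}. Since $\|\Pi\|\les h/2$, we can cut $[0,T]$ at points of $\Pi$ into at most $2T/h+1$ blocks of length at most $h$. Starting from $z_T=x$ and applying \eqref{upper} block by block, we get $\max_{t\in\Pi}\|z_t\|\les K\|x\|$ and $V(0,T)\les K\|x\|$. This proves the upper bound in \eqref{square}. Taking $x\in\ran\Psi_{s,t}$ in \eqref{orth}, we also get \eqref{defect}.

For the lower bound, add the endpoints of the blocks to the times $s_i$, and let $F'_j$ be the projections \eqref{F} for the enlarged set. The play $x$ is the sum of $\Psi_0x$ and of the plays $\Psi_{\alpha,\beta}x$ over the blocks $[\alpha,\beta]$. Applying \eqref{lower} to each $\Psi_{\alpha,\beta}x$ gives $\|x\|^2\les K\sum_j\|F'_jx\|^2$. Each $F_i$ is a sum of consecutive $F_j'$, and for these $F'_jx=F'_jF_ix$. The upper bound, applied to each $F_ix$, therefore gives $\sum_j\|F'_jx\|^2\les K\sum_i\|F_ix\|^2$.
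\end{proof}

\subsection{Stability and well-posedness}

Let $\Psi$ and $\widetilde\Psi$ be two strategies that satisfy the conditions of Proposition \ref{prop:energy} for the same partition $\Pi$. For $\alpha\in\Pi$, put
\[
\Delta(\alpha)=\max_{t\in\Pi,\ t\ges\alpha}\|\widetilde\Psi_t-\Psi_t\| .
\]
We need an energy estimate for $\widetilde\Psi-\Psi$ that is linear in $\Delta$. The next lemma gives one, at the price of a logarithm. Its proof uses the dyadic splitting of a triangle, familiar from the Rademacher--Menshov theorem and from the bound for triangular truncation \cite{KP}.

\begin{lemma}\label{lem:log}
For $\alpha\les s_0<\dots<s_\nu$ in $\Pi$, $\nu\ges1$, and $x\in\cH$,
\[
\sum_{i=1}^\nu\|(\widetilde F_i-F_i)x\|^2\les K\Delta(\alpha)^2(1+\log\nu)^2\|x\|^2 .
\]
\end{lemma}

\begin{proof}
If $i<j$, then $\ran F_j\subset\cH_{s_i}\subset\ker\widetilde F_i$, so $\widetilde F_iF_j=0$. Let $\mathcal N=\sum_{0\les j<i\les\nu+1}\widetilde F_iF_j$. Then $\widetilde F_i=\widetilde F_iF_i+\widetilde F_i\mathcal N$ and $F_i=\widetilde F_iF_i+\mathcal NF_i$, whence
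\[
\widetilde F_i-F_i=\widetilde F_i\mathcal N-\mathcal NF_i .
\]
By \eqref{square}, it suffices to show that $\|\mathcal N\|\les K\Delta(\alpha)(1+\log\nu)$.

For $l\ges0$, cut $\{0,\dots,\nu+1\}$ into consecutive groups $I_0,I_1,\dots$ of $2^l$ indices, the last group possibly being shorter. Write $F_I=\sum_{i\in I}F_i$, and put
\[
\mathcal N_l=\sum_k\widetilde F_{I_{2k+1}}F_{I_{2k}} .
\]
A pair $j<i$ occurs in exactly one $\mathcal N_l$, where $l$ is the position of the highest binary digit in which $i$ and $j$ differ. So $\mathcal N$ is the sum of at most $\lceil\log_2(\nu+2)\rceil$ of these operators.

If $I_{2k+1}$ is not empty and $s=s_{\max I_{2k}}$, then $\Psi_sF_{I_{2k}}=F_{I_{2k}}$ and $\widetilde F_{I_{2k+1}}\widetilde\Psi_s=0$. Hence
\[
\widetilde F_{I_{2k+1}}F_{I_{2k}}=\widetilde F_{I_{2k+1}}(\Psi_s-\widetilde\Psi_s)F_{I_{2k}} .
\]
The grouped projections are again of the form \eqref{F}. The lower bound in \eqref{square} for $\widetilde\Psi$ and the upper bounds for both strategies give
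\[
\|\mathcal N_lx\|^2\les K\sum_k\|\widetilde F_{I_{2k+1}}F_{I_{2k}}x\|^2\les K\Delta(\alpha)^2\sum_k\|F_{I_{2k}}x\|^2\les K\Delta(\alpha)^2\|x\|^2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:stab}
Under {\rm(H3.1)} there are $h_1\in(0,h_0]$ and $K>0$ with the following property. If $\|\Pi\|\les h_1$, and if $\eta=\eta(\Psi,\Pi)$ and $\widetilde\eta=\eta(\widetilde\Psi,\Pi)$ are at most $\eta_0$, then
\[
\max_{t\in\Pi}\|\widetilde\Psi_t-\Psi_t\|\les K(\eta+\widetilde\eta).
\]
\end{proposition}

\begin{proof}
Take $\alpha\les t<\beta$ in $\Pi$ and $\|x\|\les1$. Put
\[
y=\Psi_tx,\qquad\widetilde y=\widetilde\Psi_tx,\qquad w=\widetilde y-y,\qquad d=\Psi_\beta w,\qquad\widetilde d=\widetilde\Psi_\beta d .
\]
The plays $y$ and $\widetilde y$ have the same history at $t$, so $w,d\in\cH_t$. Moreover,
\[
w-d=(\widetilde\Psi_\beta-\Psi_\beta)\widetilde y,\qquad\widetilde d-d=(\widetilde\Psi_\beta-\Psi_\beta)d,
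\]
and $\|y\|+\|\widetilde y\|\les K$ by \eqref{square}. Therefore
\begin{equation}\label{stab1}
\begin{aligned}
\delta\|d\|^2\les a_t(d,d)&=a_t(\widetilde y,\widetilde d)-a_t(y,d)+a_t(d-w,d)+a_t(\widetilde y,d-\widetilde d)\\
&\les a_t(\widetilde y,\widetilde d)-a_t(y,d)+K\Delta(\beta)\|d\| .
\end{aligned}
\end{equation}

For $p<r$ in $\Pi\cap[t,\beta]$, define
\[
\Xi_1(p,r)=a_p(w,\widetilde\Psi_{p,r}d),\qquad\Xi_2(p,r)=a_p\big(y,(\widetilde\Psi_{p,r}-\Psi_{p,r})d\big).
\]
Their sum is $\Xi(p,r)=a_p(\widetilde y,\widetilde\Psi_{p,r}d)-a_p(y,\Psi_{p,r}d)$. In particular, $\Xi(t,\beta)=a_t(\widetilde y,\widetilde d)-a_t(y,d)$. By the definition of $\eta,\widetilde\eta$ and by \eqref{square},
\[
\sum_{t\les t_k<\beta}|\Xi(t_k,t_{k+1})|\les K(\eta+\widetilde\eta)\|d\| .
\]
Lemma \ref{lem:young} applies to $\Xi_1$ with $z_r=\widetilde\Psi_rd$, $M=L\|w\|\les L\Delta(\alpha)$ and $V=K\|d\|$. By Lemma \ref{lem:log}, it applies to $\Xi_2$ with $z_r=(\widetilde\Psi_r-\Psi_r)d$, $M=L\|y\|$ and $V=K\Delta(\alpha)\|d\|$. Consequently,
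\[
|\Xi(t,\beta)|\les K\big(\eta+\widetilde\eta+(\beta-\alpha)^\gamma\Delta(\alpha)\big)\|d\| .
\]
Insert this into \eqref{stab1} and use $\|w\|\les\|d\|+K\Delta(\beta)$. Taking the supremum over $x$ and $t$, we find
\[
\Delta(\alpha)\les K_1\big(\Delta(\beta)+\eta+\widetilde\eta+(\beta-\alpha)^\gamma\Delta(\alpha)\big),
\]
where $K_1$ does not depend on $\alpha,\beta,\Pi$. Choose $h_1\les h_0$ with $K_1(2h_1)^\gamma\les\frac12$. The last term is then absorbed whenever $\beta-\alpha\les2h_1$. Since $\Delta(T)=0$, at most $T/h_1+1$ backward steps finish the proof.
\end{proof}

We next construct the {\it $\Pi$-equilibrium} $\Psi^\Pi$, in which player $t_k$ controls the interval $[t_k,t_{k+1})$. Put $\Psi_T^\Pi=I$, and suppose that $\Psi^\Pi_{t_{k+1}}$ has been defined. For $t\in[t_k,t_{k+1})$, the form $a_{t_k}$ is coercive on the closed subspace $\cD_t=\cH_t\cap\ran\Psi^\Pi_{t_{k+1}}$. Let
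\[
\Psi^\Pi_tx=\text{the unique minimizer of }a_{t_k}(z,z)\text{ over }z\in\Psi^\Pi_{t_{k+1}}x+\cD_t .
\]
This is a bounded projection with kernel $\cH_t$ and range $\{z\in\ran\Psi^\Pi_{t_{k+1}}:a_{t_k}(z,\cD_t)=0\}$. The ranges increase with $t$, so $\Psi^\Pi$ is a strategy. For $t_k\les s<t\les t_{k+1}$, we have $\ran\Psi_{s,t}^\Pi\subset\cD_s$. Replacing $a_{t_k}$ by $a_s$ in the orthogonality relation gives
\begin{equation}\label{piecewise}
e(s,t)\les L(s-t_k)^\gamma,\qquad t_k\les s<t\les t_{k+1}.
\end{equation}

\begin{theorem}\label{thm:abstract}
Under {\rm(H3.1)} there is exactly one equilibrium $\Psi$. It satisfies \eqref{square} for arbitrary times $s_0<\dots<s_\nu$, and
\begin{equation}\label{absgain}
g(s,t)\les K(t-s)^{2\gamma},\qquad0\les s<t\les T.
\end{equation}
For all partitions of sufficiently small mesh,
\begin{equation}\label{absrate}
\sup_{t\in[0,T]}\|\Psi^\Pi_t-\Psi_t\|\les K\|\Pi\|^{\gamma-\frac12}.
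\end{equation}
\end{theorem}

\begin{proof}
Write $\Psi^j=\Psi^{\Pi_j}$. Fix $s<t$, and let $\Pi=\Pi_{j+1}\cup\{s,t\}$. By \eqref{piecewise},
\[
\eta(\Psi^j,\Pi)+\eta(\Psi^{j+1},\Pi)\les K2^{-j(\gamma-\frac12)}.
\]
For large $j$, Proposition \ref{prop:stab} gives $\|\Psi^{j+1}_r-\Psi^j_r\|\les K2^{-j(\gamma-\frac12)}$ for $r=s,t$. Hence $\Psi^j_r$ converges in norm, uniformly in $r\in[0,T]$, to an operator $\Psi_r$. The product rule in \eqref{strategy} passes to the limit. So do the relations $\Psi^j_r\cH_r=\{0\}$ and $\ran(I-\Psi^j_r)\subset\cH_r$. Thus $\Psi$ is a strategy.

By \eqref{defect}, for all $x,d\in\cH$,
\[
|a_s(\Psi^j_sx,\Psi^j_{s,t}d)|\les K\big((t-s)^\gamma+2^{-j(\gamma-\frac12)}\big)\|\Psi^j_sx\|\|\Psi^j_{s,t}d\| .
\]
Letting $j\to\infty$, we get $e(s,t)\les K(t-s)^\gamma$ for $\Psi$. In view of \eqref{gain}, this proves \eqref{absgain}, and $\Psi$ is an equilibrium because $2\gamma>1$.

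It follows that $\eta(\Psi,\Pi)\les K\|\Pi\|^{\gamma-\frac12}$ for every partition $\Pi$. Proposition \ref{prop:energy}, used with a fine partition containing the times $s_i$, gives \eqref{square}. By \eqref{piecewise}, we have $\eta(\Psi^\Pi,\Pi\cup\{t\})\les L\|\Pi\|^\gamma$. Proposition \ref{prop:stab} on $\Pi\cup\{t\}$ then gives \eqref{absrate}.

Finally, if $\widetilde\Psi$ is any equilibrium, then $\eta(\widetilde\Psi,\Pi)\to0$ as $\|\Pi\|\to0$, by \eqref{gain}. Proposition \ref{prop:stab}, used with fine partitions containing $t$, shows that $\widetilde\Psi_t=\Psi_t$.
\end{proof}

\begin{remark}\label{rem:general}
Let the state of a control system be a bounded causal linear function, in the mean square sense, of the initial datum and the control. For a uniformly convex expected quadratic cost with bounded $\gamma$-H\"older weights, (H3.1) is verified exactly as at the beginning of the next section. Theorem \ref{thm:abstract} thus gives a unique linear, history-dependent equilibrium for delay equations, stochastic Volterra equations, jump diffusions and stochastic evolution equations with random coefficients, whenever they are well-posed in this sense. Describing causality by a chain of subspaces is classical; see Gohberg--Krein \cite{GK}. For a form $a_t$ independent of $t$, $\Psi_t$ is just the $a$-orthogonal projection along $\cH_t$.
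\end{remark}

\section{LQ Problems with Random Coefficients}

In this section, (H2.1)--(H2.2) hold with $\gamma\in(\frac12,1]$. For $r\in[0,T)$ and $t\in[r,T]$, put
\[
\cH^r=L^2_{\cF_r}\times\cU[r,T],\qquad\cH^r_t=\{(0,u)\in\cH^r:u=0\text{ on }[r,t)\}.
\]
For $x=(\xi,u)\in\cH^r$, let $X$ be the state with $X(r)=\xi$, and define
\[
a_t(x,x)=\E\Big[\langle G(t)X(T),X(T)\rangle+\int_r^T\Big\langle N(t\wedge s,s)\binom{X(s)}{u(s)},\binom{X(s)}{u(s)}\Big\rangle ds\Big].
\]
This equals $\E J(t,X(t);u)$ plus a term determined by the history at $t$. By \eqref{standard} and (H2.1)--(H2.2), hypothesis (H3.1) holds on $[r,T]$, with constants independent of $r$. So Theorem \ref{thm:abstract} provides an equilibrium $\Psi$ on each $\cH^r$.

An admissible $\Theta$ generates a strategy $\Psi^\Theta$ on $\cH^r$: the play $\Psi^\Theta_t(\xi,u)$ starts from $\xi$, uses $u$ on $[r,t)$, and uses the feedback $\Theta$ on $[t,T]$.

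\subsection{Construction of the feedback}

\begin{proposition}\label{prop:feedback}
There is an admissible $\Theta$ such that $\Psi=\Psi^\Theta$ on every $\cH^r$.
\end{proposition}

\begin{proof}
{\bf Step 1}. {\it The continuation depends only on the current state}. Call an operator $\cC:L^2_{\cF_t}\to\cU[t,T]$ {\it local} if it is bounded and linear, and $\cC(\one_O\xi)=\one_O\cC\xi$ for all $O\in\cF_t$. We claim that for each partition $\Pi$ and each $t\in\Pi$ there is a local $\cC^\Pi_t$ such that
\begin{equation}\label{markov}
\Psi^\Pi_t(\xi,u)=\big(\xi,\ u\one_{[r,t)}+\cC_t^\Pi X(t)\,\one_{[t,T]}\big)\quad\text{on }\cH^r,\qquad r\in\Pi,\ r\les t .
\end{equation}
Here $X$ is the state of the play $(\xi,u)$, and the partition used on $\cH^r$ is $\Pi\cap[r,T]$.

The claim is trivial for $t=T$. Assume it for $t_{k+1}$. Given the state $\zeta\in L^2_{\cF_{t_k}}$, player $t_k$ minimizes $\E J(t_k,\zeta;u)$ over the controls that are free on $[t_k,t_{k+1})$ and equal to $\cC^\Pi_{t_{k+1}}X(t_{k+1})$ afterwards. This is a bounded quadratic form in $\zeta$ and the free part of $u$, and it is coercive in the latter by (H2.2). The minimizer $\cC^\Pi_{t_k}\zeta$ is therefore unique, linear and bounded. For $O\in\cF_{t_k}$, the factor $\one_O$ can be moved from one argument of the associated bilinear form to the other. So the first-order condition is preserved under multiplication by $\one_O$, and $\cC^\Pi_{t_k}$ is local. This proves the claim.

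Let $\|\Pi\|\to0$ along partitions containing $r$ and $t$. By \eqref{absrate} on $\cH^t$, the operators $\cC^\Pi_t$ converge in norm to a local operator $\cC_t$, with $\|\cC_t\|\les K$. By \eqref{absrate} on $\cH^r$, formula \eqref{markov} holds for $\Psi_t$ and $\cC_t$.

Let $U(t,\cdot)$ be the matrix process whose columns are the images under $\cC_t$ of the basis vectors of $\R^n$. By locality and the density of simple random vectors, $\cC_t\xi=U(t,\cdot)\xi$. The identity $\Psi_{t'}\Psi_t=\Psi_t$ for $t'\ges t$ now says the following. If $X$ starts from $(t,\xi)$ under $u=\cC_t\xi$, then
\begin{equation}\label{cocycle}
u(s)=U(t',s)X(t')\quad\text{for a.e. }s\in[t',T],\text{ a.s.}
\end{equation}

{\bf Step 2}. {\it Weak compactness}. Let $\Phi_0$ be the fundamental matrix of \eqref{state} with $u=0$ and $\Phi_0(0)=I$. Put
\[
M_j(s)=U(\pi_j(s),s)\,\Phi_0(\pi_j(s)).
\]
Let $t\in\Pi_j$, $t<T$, and $x=(\xi,0)\in\cH^t$. On an interval $[t_k,t_{k+1})\subset[t,T]$ of $\Pi_j$, the control of the play $\Psi_{t_k,t_{k+1}}x$ equals $-M_j\Phi_0(t)^{-1}\xi$. The energy estimate \eqref{square} therefore gives
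\begin{equation}\label{Mj}
\E\int_t^T|M_j(s)\Phi_0(t)^{-1}\xi|^2ds\les K\,\E|\xi|^2 .
\end{equation}
For $t=0$, this shows that $M_j$ is bounded in $L^2([0,T]\times\Omega)$. Along a subsequence, $M_j$ converges weakly to a progressively measurable process $M$. Define $\Theta=M\Phi_0^{-1}$.

\medskip
{\bf Step 3}. {\it The $\BMO$ bound}. In \eqref{Mj}, take $\xi=\one_Ox$ with $x\in\R^n$ and a set $O\in\cF_t$ on which $\Phi_0(t)^{-1}$ is bounded. Weak lower semicontinuity gives
\begin{equation}\label{Mtau}
\E_\tau\int_\tau^T|M(s)\Phi_0(\tau)^{-1}|^2ds\les K
\end{equation}
for every deterministic dyadic time $\tau$. The same follows for stopping times with finitely many dyadic values. By approximation from above and Fatou's lemma, \eqref{Mtau} holds for all stopping times.

The process $\Phi_0^{-1}$ solves a linear equation with bounded coefficients, so $\E_\tau\sup_{s\ges\tau}|\Phi_0(\tau)\Phi_0(s)^{-1}|^2\les K$. Together with \eqref{Mtau} and the Cauchy--Schwarz inequality, this gives
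\[
\E_\tau\Big(\int_\tau^T|\Theta|^2ds\Big)^{1/2}\les K .
\]
Hence there is $\lambda>0$ such that $\bP\big(\int_\tau^T|\Theta|^2ds\ges\lambda\,\big|\,\cF_\tau\big)\les\frac12$ for all $\tau$. Using this at the successive times at which the integral has grown by $\lambda$, we obtain
\[
\bP\Big(\int_\tau^T|\Theta|^2ds\ges k\lambda\,\Big|\,\cF_\tau\Big)\les2^{-k},\qquad k\ges1.
\]
In particular, $\Theta\in\BMO$.

\medskip
{\bf Step 4}. {\it Identification}. Let $X$ start from $(t,\xi)$ under $u=\cC_t\xi$, and put $Y=\Phi_0^{-1}X$. Fix $t'>t$. For large $j$, \eqref{cocycle} gives $u(s)=M_j(s)Y(\pi_j(s))$ on $[t',T]$. Let $\varphi$ be a bounded measurable process supported in $[t',T]\times\{\sup_s|Y(s)|\les c\}$. Since $Y$ is continuous, $\varphi\,Y(\pi_j(\cdot))^\top\to\varphi\,Y^\top$ strongly in $L^2$. Hence
\[
\E\int_t^T\langle u,\varphi\rangle ds=\E\int_t^T\langle MY,\varphi\rangle ds .
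\]
As $\varphi$, $t'$ and $c$ are arbitrary, $u=MY=\Theta X$. So $\cC_t\xi$ is the control generated by $\Theta$. The bound $\|\cC_t\|\les K$ is \eqref{adm}, and \eqref{markov} for $\Psi$ says that $\Psi=\Psi^\Theta$.
\end{proof}

\subsection{The equilibrium Riccati equation}

We first solve \eqref{ERE1} for a given feedback and given weights. In this subsection, constants may also depend on $\|\Theta\|_{\BMO}$ and on $\kappa$ in \eqref{adm}.

\begin{lemma}\label{lem:lyap}
Let $\Theta$ be admissible.

{\rm(i)} Let $G$ and $N(\cdot)$ be bounded weights that do not depend on the initial time. Then the corresponding equation \eqref{ERE1} has a unique symmetric solution $(P,\Lambda)\in\mathbb S^\infty\times\BMO$ on $[0,T]$, and also on each $[t,T]$. It satisfies
\begin{equation}\label{lyapbound}
\|P\|_\infty+\|\Lambda\|_{\BMO}\les K(\|G\|_\infty+\|N\|_\infty).
\end{equation}
With $\rho=\cS+\cR\Theta$, for every $u\in\cU[t,T]$ we have $v:=u-\Theta X\in\cU[t,T]$ and
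\begin{equation}\label{identity}
J(t,\xi;u)=\langle P(t)\xi,\xi\rangle+\E_t\int_t^T\big(2\langle\rho X,v\rangle+\langle\cR v,v\rangle\big)ds .
\end{equation}

{\rm(ii)} For every $v\in\cU[t,T]$, the control $u=\Theta X+v$ satisfies
\begin{equation}\label{input}
\E\int_t^T|u|^2ds\les K\,\E\Big(|\xi|^2+\int_t^T|v|^2ds\Big).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $\Phi$ be the fundamental matrix of the closed-loop equation, with $\Phi(0)=I$. Put $N_\Theta=Q+\Theta^\top S+S^\top\Theta+\Theta^\top R\Theta$ and $b=\|G\|_\infty+\|N\|_\infty$. By \eqref{standard} and \eqref{adm}, we may define a continuous It\^o process $P$ through
\[
\Phi(s)^\top P(s)\Phi(s)+\int_0^s\Phi^\top N_\Theta\Phi\,dr=\E_s\Big[\Phi(T)^\top G\Phi(T)+\int_0^T\Phi^\top N_\Theta\Phi\,dr\Big].
\]
Let $\Lambda$ be its diffusion coefficient. The left-hand side has no drift, and by It\^o's formula this is exactly \eqref{ERE1}.

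The quantity $\langle P(s)x,x\rangle$ is the conditional cost of the feedback $\Theta$ from $(s,x)$. Applying \eqref{adm} to $\xi=\one_Ox$, $O\in\cF_s$, we see that $|P|\les Kb$. The generator in \eqref{ERE1} is then bounded by $Kb(1+|\Theta|^2)+K(1+|\Theta|)|\Lambda|$. It\^o's formula for $|P|^2$, between a stopping time $\tau$ and a localizing time $\sigma\ges\tau$, gives
\[
\E_\tau\int_\tau^\sigma|\Lambda|^2ds\les Kb^2\big(1+\|\Theta\|_{\BMO}^2\big)+\frac12\E_\tau\int_\tau^\sigma|\Lambda|^2ds .
\]
This proves \eqref{lyapbound}.

Now let $(P,\Lambda)$ be any symmetric solution in $\mathbb S^\infty\times\BMO$, and let $u\in\cU[t,T]$. By \eqref{carleson} and \eqref{standard}, the processes $\Theta X$, $\Lambda_iX$ and $\rho X$ are square integrable. The sum of the drift of $\langle PX,X\rangle$ and the running cost equals
\[
2\langle\cS X,u-\Theta X\rangle+\langle\cR u,u\rangle-\langle\cR\Theta X,\Theta X\rangle=2\langle\rho X,v\rangle+\langle\cR v,v\rangle .
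\]
The diffusion coefficients of $\langle PX,X\rangle$ are $\langle\Lambda_iX+2P(C_iX+D_iu),X\rangle$. By the Burkholder--Davis--Gundy inequality, their stochastic integral is a martingale. This gives \eqref{identity}. For $v=0$, the identity determines $P$, and hence $\Lambda$.

\smallskip
(ii) Use (i) with $G=0$ and $N=\operatorname{diag}(0,I)$, so that $P\ges0$. Let $\sigma$ be the first time at which $\int_t^s|u|^2dr$ reaches a given level, or $T$ if it never does. Put $q=\E\int_t^\sigma|u|^2ds<\infty$. The computation above, stopped at $\sigma$, yields
\[
q\les K\,\E|\xi|^2+\E\int_t^\sigma\big(2|\rho X||v|+K|v|^2\big)ds .
\]
By \eqref{carleson} and \eqref{standard}, $\E\int_t^\sigma|\rho X|^2ds\les K(\E|\xi|^2+q)$. So $q\les\frac12q+K\,\E\big(|\xi|^2+\int_t^T|v|^2ds\big)$. Letting the level tend to infinity proves \eqref{input}.
\end{proof}

For an admissible $\Theta$ and $t\in[0,T]$, let $(P(t,\cdot),\Lambda(t,\cdot))$ be the solution given by Lemma \ref{lem:lyap} for the weights $G(t)$ and $N(t\wedge s,s)$. The equation is linear. So by \eqref{lyapbound} and (H2.1), this solution is a $\gamma$-H\"older function of $t$ with values in $\mathbb S^\infty\times\BMO$. Consequently, $P(s,s)$ is the uniform limit of $P(\pi_j(s),s)$, and $\Lambda(s,s)$ is defined by Lemma \ref{lem:diag}. The same lemma applies to $\rho(t,s)=\cS(t,s)+\cR(t,s)\Theta(s)$. Its diagonal is
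\[
\widehat\rho(s)=\cS(s,s)+\cR(s,s)\Theta(s),
\]
and
\begin{equation}\label{rhodiag}
\big\|(\widehat\rho-\rho(t,\cdot))\one_{[t,t+\e)}\big\|_{\BMO}\les K\e^\gamma .
\end{equation}
This makes the following definition meaningful.

\begin{definition}\label{def:sol}
A {\it solution} of the equilibrium Riccati equation is a triple $(\Theta,P,\Lambda)$ such that $\Theta$ is admissible, $(P(t,\cdot),\Lambda(t,\cdot))\in\mathbb S^\infty\times\BMO$ is a symmetric solution of \eqref{ERE1} for each $t$, and \eqref{ERE2} holds $ds\times d\bP$-a.e.
\end{definition}

\begin{proposition}\label{prop:char}
Let $\Theta$ be admissible. Then:

{\rm(i)} $\cR(s,s)\ges\delta I$, $ds\times d\bP$-a.e.

{\rm(ii)} If $\Theta$ is a closed-loop equilibrium, then $\widehat\rho=0$.

{\rm(iii)} If $\widehat\rho=0$, then $\Psi^\Theta$ is the equilibrium on $\cH^0$.
\end{proposition}

\begin{proof}
Write $\|\cdot\|_2$ for the norm of $L^2([0,T]\times\Omega)$.

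(i) Fix $t$ and a small $\e>0$. Let $t\les\tau\les\sigma\les T$ be stopping times with $\int_\tau^\sigma(|\rho(t,s)|^2+|\Theta(s)|^2)ds\les\e^2$. Take $v\in\cU[t,T]$ supported in $[\tau,\sigma]$, and let $\xi=0$ and $u=\Theta X+v$. By \eqref{standard} and \eqref{input},
\[
\|\rho(t,\cdot)X\one_{[\tau,\sigma]}\|_2+\|\Theta X\one_{[\tau,\sigma]}\|_2\les K\e\|v\|_2 .
\]
In particular, $\|u\|_2\ges(1-K\e)\|v\|_2$. By (H2.2) and \eqref{identity},
\[
\E\int_t^T\langle\cR(t,s)v,v\rangle ds\ges(\delta-K\e)\|v\|_2^2 .
\]
As $v$ is arbitrary, $\cR(t,\cdot)\ges(\delta-K\e)I$ a.e.\ on $[\tau,\sigma]$. Countably many such stochastic intervals cover $[t,T]$. Letting $\e\to0$, we get $\cR(t,\cdot)\ges\delta I$ a.e.\ on $[t,T]$. Hence $\cR(\pi_j(s),s)\ges\delta I$ a.e., and it remains to let $j\to\infty$.

\smallskip
(ii) By the Lebesgue differentiation theorem in $L^2(\Omega)$, almost every $t$ satisfies
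\[
\frac1\e\int_t^{t+\e}\E|\widehat\rho(s)-\widehat\rho(t)|^2ds\to0 .
\]
For such $t$, \eqref{rhodiag} and $2\gamma>1$ give
\begin{equation}\label{leb}
\frac1\e\int_t^{t+\e}\E|\rho(t,s)-\widehat\rho(t)|^2ds\to0 .
\end{equation}
Take deterministic $\xi=x\in\R^n$ and $v\in\R^m$ in Definition \ref{def:eq}. By \eqref{identity},
\[
\frac{J(t,x;u^\e)-J(t,x;u^0)}\e\les\frac2\e\,\E_t\int_t^{t+\e}\langle\rho(t,s)X^\e(s),v\rangle ds+K|v|^2,
\]
where $K$ does not depend on $x$. By \eqref{input} and \eqref{standard}, $\E\sup_s|X^\e-X^0|^2\les K\e|v|^2$, and so $\E\sup_{t\les s\les t+\e}|X^\e(s)-x|^2\to0$. Together with \eqref{leb}, this shows that the right-hand side converges in $L^1(\Omega)$ to $2\langle\widehat\rho(t)x,v\rangle+K|v|^2$. It converges almost surely along a sequence, so the limit is nonnegative a.s. This holds for all rational $x$ and $v$, which forces $\widehat\rho(t)=0$ a.s.

\smallskip
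(iii) Let $x\in\ran\Psi^\Theta_t$ and $d=(0,u^d)\in\ran\Psi^\Theta_{t,t+\e}$, with states $X^x$ and $X^d$. The process $v=u^d-\Theta X^d$ is supported in $[t,t+\e)$, and $\|v\|_2\les K\|d\|$ by \eqref{carleson}. Apply \eqref{identity} to the play $x+\lambda d$, and compare the terms that are linear in $\lambda$. This gives
\[
a_t(x,d)=\E\int_t^{t+\e}\langle\rho(t,s)X^x(s),v(s)\rangle ds .
\]
If $\widehat\rho=0$, then \eqref{rhodiag} and \eqref{carleson} bound this by $K\e^\gamma\|x\|\|d\|$. By \eqref{gain}, $\Psi^\Theta$ is an equilibrium.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume {\rm(H2.1)--(H2.2)} with $\gamma\in(\frac12,1]$.

{\rm(i)} Problem \eqref{state}--\eqref{cost} has exactly one closed-loop equilibrium $\Theta$, up to $ds\times d\bP$-null sets.

{\rm(ii)} The equilibrium Riccati equation \eqref{ERE1}--\eqref{ERE2} has exactly one solution. Its feedback is this $\Theta$, and $\cR(s,s)\ges\delta I$. The control $u^0$ generated by $\Theta$ from $(t,\xi)$ has the cost $J(t,\xi;u^0)=\langle P(t,t)\xi,\xi\rangle$.

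{\rm(iii)} If $u\in\cU[t,T]$ is arbitrary on $[t,t+\e)$ and follows the feedback $\Theta$ afterwards, then
\[
J(t,\xi;u)\ges J(t,\xi;u^0)-K\e^{2\gamma}|\xi|^2\quad\text{a.s.}
\]

{\rm(iv)} If $\|\Pi\|$ is small enough and $t\in\Pi$, the control $u^\Pi=\cC^\Pi_t\xi$ of the $\Pi$-equilibrium satisfies
\[
\E_t\int_t^T|u^\Pi-u^0|^2ds\les K\|\Pi\|^{2\gamma-1}|\xi|^2\quad\text{a.s.}
\]
The constant $K$ depends only on $L,\delta,\gamma,T$ and the dimensions.
\end{theorem}

\begin{proof}
Let $\Theta$ be the feedback of Proposition \ref{prop:feedback}. Estimates \eqref{absgain} and \eqref{absrate} on $\cH^t$ give (iii) and (iv) in expectation. Applying them to $\one_O\xi$ and $\one_Ou$, for all $O\in\cF_t$, gives the almost sure statements. Since $2\gamma>1$, (iii) shows that $\Theta$ is a closed-loop equilibrium.

By Proposition \ref{prop:char}(i)--(ii), every closed-loop equilibrium yields a solution of the Riccati equation. The formula for the cost is \eqref{identity} with $v=0$.

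It remains to show that the Riccati equation has only one solution. Let $\widetilde\Theta$ be the feedback of any solution. By Proposition \ref{prop:char}(iii) and the uniqueness in Theorem \ref{thm:abstract}, $\Psi^{\widetilde\Theta}=\Psi^\Theta$ on $\cH^0$. The two feedbacks thus produce the same control and the same state from each $(0,x)$. So they have the same fundamental matrix $\Phi$, and $\widetilde\Theta\Phi=\Theta\Phi$. As $\Phi$ is invertible, $\widetilde\Theta=\Theta$. By Lemma \ref{lem:lyap}, $\Theta$ determines $(P,\Lambda)$.
\end{proof}

\begin{remark}
We compare the theorem with the closest earlier results.

(i) When the weights do not depend on $t$, Theorem \ref{thm:main} recovers the existence results of \cite{Tang,SXY}. There, a central step is to prove that the optimal state flow is invertible, so that a feedback can be defined. Here the feedback comes first, from \eqref{Mj} and weak compactness, and invertibility is a consequence.

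(ii) In \cite{Yong17,DL,MW} the data are deterministic, so a bound on $P$ is a bound on $\Theta$. For random data, $\Theta$ contains $\Lambda(s,s)$, and its $\BMO$ norm need not be small on short intervals. Our proof never requires it to be small.

(iii) The theory of \cite{Her} covers general quadratic generators with diagonal values, but requires small data and differentiability in $t$. For the Riccati generator, Theorem \ref{thm:main} removes both conditions.
\end{remark}

\section{Sharpness of the Exponents}

Let $T=1$, $\ell=m=1$ and $n=2$. Consider
\begin{equation}\label{example}
dX_1=u\,dW,\qquad dX_2=0,\qquad J(t,\xi;u)=\E_t\Big[\big|X_1(1)-\psi(t)X_2(1)\big|^2+\int_t^1|u|^2ds\Big].
\end{equation}
For $\gamma\in[\frac12,1)$, the target is
\[
\psi(t)=\sum_{j=0}^\infty2^{-j\gamma}\phi_j(t)\chi_j(t),\qquad\phi_j(t)=2\operatorname{dist}(2^jt,\mathbb Z),\qquad\chi_j(t)=\operatorname{sgn}\big[W(\pi_j(t)+2^{-j})-W(\pi_j(t))\big]
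\]
for $t<1$, and $\psi(1)=0$. The function $\phi_j$ vanishes at the points where $\chi_j$ may jump. So the $j$-th term is bounded by $2^{-j\gamma}$ and has Lipschitz constant at most $2^{1+j(1-\gamma)}$. Splitting the series where $2^{-j}\approx|t-t'|$ shows that $|\psi(t)-\psi(t')|\les K|t-t'|^\gamma$ for all $\omega$. Thus (H2.1) holds with the exponent $\gamma$. The weights are definite, so (H2.2) holds as well.

\begin{theorem}\label{thm:negative}
{\rm(i)} For $\gamma=\frac12$, problem \eqref{example} has no closed-loop equilibrium.

{\rm(ii)} Take the initial time $0$ and the initial state $(0,1)^\top$. For $\gamma\in(\frac12,1)$, there is $c>0$ such that
\[
\E\int_0^1|u^{\Pi_k}-u^0|^2ds\ges c\,\|\Pi_k\|^{2\gamma-1},\qquad k\ges1.
\]
For $\gamma=\frac12$, the controls $u^{\Pi_k}$ are unbounded in $\cU[0,1]$.
\end{theorem}

\begin{proof}
Let $p_\sigma$ be the centered Gaussian density with variance $\sigma$, and put $\sigma_j(t)=\pi_j(t)+2^{-j}-t$. Gaussian integration by parts gives
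\begin{equation}\label{gauss}
\E_t\big[\chi_j(t)\big(W(t+\e)-W(t)\big)\big]=2\big(\e\wedge\sigma_j(t)\big)\,p_{\sigma_j(t)}\big(W(t)-W(\pi_j(t))\big).
\end{equation}

(i) Suppose that $\Theta=(\theta_1,\theta_2)$ is a closed-loop equilibrium. Initial states with $X_2=0$ show that $\theta_1$ is a closed-loop equilibrium of the scalar problem with the cost $\E_t\big[|X_1(1)|^2+\int_t^1|u|^2ds\big]$. The zero control is optimal there, so $\theta_1=0$ by Theorem \ref{thm:main}(i). Taking $\xi=(0,1)^\top$ and $v=1$ in Definition \ref{def:eq}, we then find
\begin{equation}\label{quot}
\frac{J(t,\xi;u^\e)-J(t,\xi;u^0)}\e=2+\frac4\e\,\E_t\int_t^{t+\e}\theta_2\,ds-\frac2\e\,\E_t\big[\psi(t)\big(W(t+\e)-W(t)\big)\big].
\end{equation}
Let $t$ be a non-dyadic Lebesgue point of $s\mapsto\theta_2(s)\in L^2(\Omega)$. Along a sequence $\e\downarrow0$, the second term on the right has a finite limit a.s. By \eqref{gauss} and monotone convergence,
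\begin{equation}\label{series}
\frac1\e\,\E_t\big[\psi(t)\big(W(t+\e)-W(t)\big)\big]\longrightarrow\sum_{j=0}^\infty2^{1-j/2}\phi_j(t)\,p_{\sigma_j(t)}\big(W(t)-W(\pi_j(t))\big).
\end{equation}

The binary digits of $t$ change infinitely often. So for infinitely many $j$, $t$ lies in the middle half of its interval of $\Pi_j$. For these $j$, we have $\phi_j(t)\ges\frac12$ and $2^{-j-2}\les\sigma_j(t)\les2^{-j}$. The event $\{|W(t)-W(\pi_j(t))|\les2^{-j/2}\}$ has probability at least $\frac12$, and on it the $j$-th term of \eqref{series} is at least $e^{-2}/\sqrt{2\pi}$. With probability at least $\frac12$, infinitely many of these events occur. The series then diverges, and \eqref{quot} tends to $-\infty$. This contradicts Definition \ref{def:eq}.

\smallskip
(ii) Write $\psi(t)=\int_0^1\zeta(t,s)\,dW(s)$. By backward induction and It\^o's isometry, the player $t\in\Pi_k$ minimizes $\E\int(|u-\zeta(t,s)X_2|^2+|u|^2)ds$ over its own interval, and its choice does not depend on $X_1$. Hence $u^{\Pi_k}(s)=\frac12\zeta(\pi_k(s),s)$.

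For $j\ges k$, the function $\phi_j$ vanishes on $\Pi_k$. For $j<k$, its average over $\Pi_k\setminus\{1\}$ is $\frac12$, and \eqref{gauss} gives
\[
\E\big[\chi_j(t)\big(W(t+2^{-k})-W(t)\big)\big]=\sqrt{2/\pi}\;2^{j/2-k},\qquad t\in\Pi_k\setminus\{1\}.
\]
Therefore
\[
\mu_k:=\E\int_0^1u^{\Pi_k}ds=\frac12\sum_{t\in\Pi_k\setminus\{1\}}\E\big[\psi(t)\big(W(t+2^{-k})-W(t)\big)\big]=\frac14\sqrt{\frac2\pi}\,\sum_{j=0}^{k-1}2^{-j(\gamma-\frac12)} .
\]
For $\gamma=\frac12$, we get $\mu_k\to\infty$. For $\gamma>\frac12$, Theorem \ref{thm:main}(iv) gives $\E\int_0^1u^0ds=\lim_j\mu_j$. Consequently,
\[
\|u^0-u^{\Pi_k}\|_2\ges\lim_j\mu_j-\mu_k\ges\frac14\sqrt{\frac2\pi}\;2^{-k(\gamma-\frac12)} .\qedhere
\]
\end{proof}

\section{Concluding Remarks}

For uniformly convex costs of the form \eqref{cost}, a closed-loop equilibrium exists for all bounded random data that are $\gamma$-H\"older in the initial time if and only if $\gamma>\frac12$, and it is then unique. Bounded inhomogeneous terms in \eqref{state} and bounded linear terms in \eqref{cost} are included, by appending a constant coordinate to the state.

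The results have two limits. First, uniqueness is proved among linear strategies: among admissible feedbacks in Theorem \ref{thm:main}, and among history-dependent ones in Theorem \ref{thm:abstract}. Nonlinear equilibria are not considered. Second, we do not treat costs that are nonlinear in conditional expectations, such as the term $|\E_tX(T)|^2$ in \cite{HJZ12,Yong17}. The map $t\mapsto\E_t$ is not continuous in the operator norm, so (H3.1) fails for these costs in general.

\end{document}
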